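\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\A{{\mathbb A}}\def\F{{\mathbb F}}\def\II{{\mathbb I}}
\def\VV{{\mathbb V}}\def\UU{{\mathbb U}}
\def\sG{{\mathsf G}}\def\sM{{\mathsf M}}\def\sN{{\mathsf N}}\def\sV{{\mathsf V}}
\def\sZ{{\mathsf Z}}\def\sB{{\mathsf B}}
\def\sm{{\mathsf m}}\def\sn{{\mathsf n}}\def\sd{{\mathsf d}}\def\st{{\mathsf t}}
\def\su{{\mathsf u}}\def\sw{{\mathsf w}}
\def\cO{{\mathcal O}}\def\cM{{\mathcal M}}\def\cQ{{\mathcal Q}}\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}\def\cI{{\mathcal I}}\def\cL{{\mathcal L}}
\def\ft{{\mathfrak t}}\def\fz{{\mathfrak z}}
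\def\be{{\mathbf e}}\def\bff{{\mathbf f}}\def\one{{\mathbf 1}}
\def\tr{\operatorname{tr}}\def\vol{\operatorname{vol}}\def\ord{\operatorname{ord}}
\def\diag{\operatorname{diag}}\def\GL{{\bf GL}}\def\SO{{\bf SO}}

\title{The Rankin--Selberg integral on ${\bf GSp}(2)$ for arbitrary levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 11F46, secondary 11F67, 11F70}

\begin{document}

\begin{abstract}
We evaluate the average of Piatetski-Shapiro's Rankin--Selberg integral against a Bessel period, taken over vector-valued Siegel cusp forms on $\Gamma_0(N)$. The level, the imaginary quadratic field, the ring class character and the Dirichlet twist are all arbitrary. Kuga and Tsuzuki treated square-free levels, with coprime conductors supported on inert primes. At a prime not dividing the discriminant of the relevant order, the local factor is a closed expression in the spinor gamma factor, whatever power of the prime divides $N$.
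\end{abstract}
\maketitle

\section{Introduction}

Bessel periods tie the Fourier coefficients of a Siegel cusp form of degree two to two different $L$-functions. Their Mellin transform gives the spinor $L$-function, by Andrianov \cite{An}, Piatetski-Shapiro \cite{PS} and Sugano \cite{Su}. Their absolute square gives a central value of degree eight, as conjectured by B\"ocherer and Liu \cite{Liu} and proved by Furusawa and Morimoto \cite{FM}. Kuga and Tsuzuki \cite{KT} combined these facts to evaluate
\begin{equation}\label{intro}
\frac1{[{\bf Sp}_2(\Z):\Gamma_0(N)]}\sum_{\varphi}\langle E(s,\Lambda,\mu),\varphi\rangle\,\overline{B^\Lambda(\varphi)},
\end{equation}
which is the spectral side of their relative trace formula \cite{KT2}. Here $\varphi$ runs over an orthonormal basis of cusp forms on $\Gamma_0(N)$, $\Lambda$ is a ring class character of conductor $\cM$ of an imaginary quadratic field $E$ of discriminant $D$, and $\mu$ is a Dirichlet character of conductor $M$. The Eisenstein series lives on a subgroup of ${\bf GSp}_2$ attached to $E$. Their main formulas \cite[Theorems 5.2, 5.3]{KT} assume that $N$ and $\cM$ are square-free, that $M$ is odd, that $N,M,\cM$ are pairwise coprime, and that every prime dividing $NM\cM$ is inert in $E$. The proof goes through the local representations type by type, using the results of Pitale and Schmidt \cite{PiS} on level $p$.

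In this paper all of these assumptions are removed from the first formula. Put $\Delta=D\cM^2$. Theorem \ref{T1} writes \eqref{intro}, for any $N$, $E$, $\Lambda$ and $\mu$, as a sum over cuspidal representations $\pi$ of products of
\begin{itemize}
\item the twisted spinor $L$-function of $\pi$, without its factors at $N$;
\item a weight formed from Fourier coefficients of discriminant $\Delta$, independent of $s$ and $\mu$;
\item for each $p\mid N$, an explicit rational function of $x=\mu(p)p^{-s}$.
\end{itemize}
For example, if $p^n\parallel N$, $p\nmid\Delta$ and $p$ is inert, the rational function is proportional to
$$
\frac{1-x^{2n+2}/\gamma(x)}{1-x^2},\qquad \gamma(p^{-s}):=\gamma(s+\tfrac12,\pi_p,\psi_p).
$$
For $n=1$ this one expression covers the four types I, IIb, IIIa, VIb of \cite{KT}. At a split prime the answer involves a reproducing kernel built from $\gamma$.

Theorem \ref{T2} then expresses the tempered part of \eqref{intro} by $L$-functions alone. It needs one condition: no prime dividing $\Delta$ divides $N$ twice. Without this condition the local factor is no longer determined by $\gamma$ (Proposition \ref{sharp}), and we do not evaluate the weight. We also leave the weights of the Saito--Kurokawa lifts in terms of Fourier coefficients.

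Local Bessel integrals were computed earlier for level $p$ in \cite{DPSS}, for paramodular level $p$ and for ordinary vectors in \cite{HY}, and for simple supercuspidal representations in \cite{PSS}. For spherical vectors and ramified $\Lambda$, see the bounds in \cite{CMS} and the case of inert conductor $p$ in \cite[\S7]{KT}. Several of our tools are adaptations of known ones. Lemma \ref{twist} is a local form of Andrianov's twisting \cite{An2}; compare \cite{Ne} for $\GL_2$. Lemma \ref{descent} is modelled on M\oe glin and Waldspurger \cite{MW}, Lemma \ref{sign} on Furusawa \cite{Fu}, and \S\ref{sec:cass} on Casselman \cite{Cas}. The symmetry in Step 6 of \S\ref{sec:split} reflects the comparison of two zeta integrals in \cite[\S8]{LPSZ}.

The paper is organized as follows. Notation and quoted results are collected in \S\ref{sec:prel}. In \S\ref{sec:RS} we recall the basic identity and treat the real place. The two theorems are stated in \S\ref{sec:av} and reduced there to local statements. These are proved in \S\ref{sec:loc} and \S\ref{sec:GP}.

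\section{Preliminaries}\label{sec:prel}

Let $\sV$ be the space of symmetric $2\times2$ matrices, and $\sG={\bf GSp}_2\subset\GL_4$, with center $\sZ$ and similitude $\nu$. The Siegel parabolic subgroup $\sM\sN$ consists of products of
$$
\sm(A,c)=\diag(A,c\,{}^tA^{-1}),\qquad \sn(X)=\left[\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right].
$$
Put $\sd(a)=\diag(a,a,1,1)$. Let $K_0(p^n)\subset\sG(\Z_p)$ be the subgroup whose lower left block is divisible by $p^n$. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(t)=e^{2\pi it}$, and put $\psi_S(\sn(X))=\psi(\tr SX)$. The group $\sM$ acts on the index $S$ by $\sm(A,c)S=c\,{}^tA^{-1}SA^{-1}$. We write $\chi_z$ for the unramified character of $\Q_p^\times$ with $\chi_z(p)=z$.

\subsection{Embedding of groups}
Let $\Lambda$ be a character of $\A_E^\times/E^\times\C^\times\A^\times$. Let $\cO=\Z[\theta]$ be the largest order such that $\Lambda$ is trivial on $\widehat\cO^\times$. Its conductor is $\cM$, its discriminant is $\Delta$, and we take $\theta-\bar\theta=-\sqrt\Delta$. Let $T$ be the matrix of the norm form in the basis $1,\theta$, and put $\sV^T=\{X:\tr TX=0\}$. Put $\eta=(\frac\Delta\cdot)$, and define $P_\Lambda$ by $P_\Lambda(p^{-s})=L_p(s,\Lambda)^{-1}$.

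We embed $\sG^\#=\{h\in{\rm Res}_{E/\Q}\GL_2:\det h\in\GL_1\}$ in $\sG$ through the basis ${}^t(1,0)$, ${}^t(\theta,0)$, ${}^t(0,-\bar\theta)$, ${}^t(0,1)$ of $\cO^2$. This is the embedding of \cite[\S2.1]{KT}, with $\cO$ in place of the maximal order. The Borel subgroup $\sB^\#$ is generated by $\sN^\#=\sn(\sV^T)$, the elements $\diag(a,1)=\sd(a)$, and the elements $\st(\tau)=\diag(\tau,\bar\tau)$. Put $\kappa=\sm(\sigma,1)$, where $\sigma$ is the matrix of conjugation on $\cO$. The stabilizer of $T$ in $\sM$ is generated by $\kappa$ and the $\st(\tau)$.

We also use the identification $\sG/\sZ=\SO(\VV)$ over $\Z$. Here $\VV=\langle\be\rangle\oplus\sV\oplus\langle\bff\rangle$, with quadratic form $a\be+X+b\bff\mapsto\det X-ab$. We have $\sM/\sZ=\sd(\GL_1)\times\SO(\sV)$ and
$$
\sd(a)\be=a\be,\qquad\sn(X)\be=\be,\qquad\sn(X)\bff=\bff+X+(\det X)\be .
$$
Put $X_0=2(\det T)T^{-1}$ and $\UU=\langle\be\rangle\oplus\sV^T\oplus\langle\bff\rangle=X_0^\perp$. Then $\sG^\#/\sZ=\SO(\UU)$, and $-\kappa$ is the reflection in a vector of $\sV^T$.

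\subsection{Haar measures}
Put $K^\#_\infty={\bf SU}(2)$ and $K^\#_p=\sG^\#(\Q_p)\cap\GL_2(\mathfrak o_{E,p})$. We give volume one to $\Z_p^\times$, $\cO_p^\times$, $\sV(\Z_p)$, $\C^\times/\R^\times$ and each $K_v^\#$. On $\R^\times$ we use $da/|a|$, and on $\sV(\R)$ we use $dx_{11}dx_{12}dx_{22}$. The corresponding adelic groups carry the product measures. By the class number formula, $\A_E^\times/E^\times\A^\times$ has volume $\sqrt{|\Delta|}\,L(1,\eta)/\pi$. On $\sZ(\A)\backslash\sG^\#(\A)$ we use $|a|^{-2}dn\,d\tau\,d^\times a\,dk$ at the point $n\st(\tau)\sd(a)k$. Inner products of cusp forms are taken with the Tamagawa measure.

\subsection{Automorphic representations}
Fix $\lambda=(l_1,l_2)$ with $l_1\ge l_2\ge3$ and $l_1\equiv l_2\pmod 2$. Put $l=(l_1+l_2)/2$ and $d=(l_1-l_2)/2$. Let $v_\infty$ be an $\SO(2)$-fixed unit vector in $\varrho=\det^{l_2}\otimes\,{\rm Sym}^{2d}$. Let $\mathcal S(\lambda,N)$ be the space of functions $(\Phi(g)\mid v_\infty)$, where $\Phi$ is an adelic holomorphic cusp form of weight $\varrho$ on $\Gamma_0(N)$. It is an orthogonal sum of spaces $\mathcal S_\pi\cong\bigotimes_p\pi_p^{K_0(p^{\ord_pN})}$, indexed by a finite set $\Pi(\lambda,N)$ of cuspidal representations of $\sG/\sZ$.

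Put $b_\infty=\sm\bigl(\left[\begin{smallmatrix}1&{\rm Re}\,\theta\\0&{\rm Im}\,\theta\end{smallmatrix}\right],\sqrt{|\Delta|}/2\bigr)^{-1}$, and define
\begin{gather*}
B(\varphi;g)=\int_{\A_E^\times/E^\times\A^\times}\int_{\sN(\Q)\backslash\sN(\A)}\varphi(\st(\tau)ng)\Lambda(\tau)^{-1}\psi_T(n)^{-1}\,dn\,d\tau,\\
R(\varphi)=e^{2\pi\sqrt{|\Delta|}}B(\varphi;b_\infty).
\end{gather*}
For $l_1=l_2$, the number $R(\varphi)$ is $\pm2/\#\cO^\times$ times the $\Lambda$-weighted sum of the Fourier coefficients over the classes of primitive forms of discriminant $\Delta$.

A \emph{Bessel functional} on $\pi_p$ is a linear form $\ell$ with $\ell(\st(\tau)nv)=\Lambda_p(\tau)\psi_T(n)\ell(v)$. Put
\begin{gather*}
\beta(v,v')=\lim_{j\to\infty}\int_{p^{-j}\sV(\Z_p)}(\sn(X)v\mid v')\psi(-\tr TX)\,dX,\\
\alpha(v,v')=\int_{E_p^\times/\Q_p^\times}\beta(\st(\tau)v,v')\Lambda_p(\tau)^{-1}d\tau,
\end{gather*}
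and similarly at $\infty$. The last integral converges absolutely if $\pi_p$ is tempered \cite{Liu}.

Local factors of $\pi_p$ are those of its parameter \cite{GT}. We use the following known results.
\begin{itemize}
\item[(R1)] Each $\pi\in\Pi(\lambda,N)$ is either everywhere tempered or a twist of a Saito--Kurokawa lift by a character of order at most two. In the second case no $\pi_p$ is generic. In both cases the spinor $L$-function has the expected functional equation (\cite{Ar,GeT,Ca}; see \cite{Sch}). For tempered $\pi$, put $k_\pi=1$ for general type and $k_\pi=2$ for Yoshida type.
\item[(R2)] Bessel functionals are unique up to scalars, for any quasi-character in place of $\Lambda_p$. Suppose that $p$ splits, and that a non-generic component $\pi_p$ has a Bessel functional for some quasi-character. Then its parameter is $\tau\oplus\chi|\cdot|^{1/2}\oplus\chi|\cdot|^{-1/2}$ with $\tau$ tempered and $\chi^2=1$, and the quasi-character is $\chi\circ{\rm N}_{E/\Q}$ (\cite[\S6]{RS2} and (R1)).
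\item[(R3)] Let $\pi$ be tempered and $\varphi=\otimes\varphi_v$. For a large finite set $S$ of places,
$$
\frac{|B(\varphi;1)|^2}{\|\varphi\|^2}=\frac{\sqrt{|\Delta|}L(1,\eta)}{2^{k_\pi+1}\pi}\cdot\frac{\zeta^S(2)\zeta^S(4)L^S(\frac12,\pi\times\mathcal{AI}(\Lambda))}{L^S(1,\pi;{\rm Ad})L^S(1,\eta)}\prod_{v\in S}\frac{\alpha(\varphi_v,\varphi_v)}{\|\varphi_v\|^2}.
$$
Moreover, $B\ne0$ on $\pi$ if and only if the central value is non-zero and every $\pi_v$ has a non-zero Bessel functional. This is \cite[Theorem 1.2, Corollary 1.1]{FM}, rewritten for our measure on the torus.
\end{itemize}

\section{Eisenstein series and Rankin--Selberg integral}\label{sec:RS}

\subsection{The basic identity}
Let $\mu$ be a character of $\A^\times/\Q^\times\R_{>0}$ of conductor $M$, and put $\mu_E=\mu\circ{\rm N}_{E/\Q}$. Let $\tilde\mu$ be the primitive Dirichlet character with $\tilde\mu(p)=\mu_p(p)$ for $p\nmid M$. For $\phi\in\mathcal S(\A_E^2)$ put
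$$
f_\phi(h)=\mu(\det h)|\det h|^{s+1}\int_{\A_E^\times}\phi((0,\bar\tau)h)\,\Lambda\mu_E(\tau)|\tau\bar\tau|^{s+1}d^\times\tau .
$$
Let $E(\phi,s)$ be the sum of its left translates over $\sB^\#(\Q)\backslash\sG^\#(\Q)$. This series is unchanged when $(\phi,s,\Lambda,\mu)$ is replaced by $(\widehat\phi,-s,\Lambda^{-1},\mu^{-1})$, where $\widehat\phi$ is the symplectic Fourier transform. Let $\langle E(\phi,s),\varphi\rangle$ be the integral of $E(\phi,s)\varphi$ over $\sZ(\A)\sG^\#(\Q)\backslash\sG^\#(\A)$. Unfolding (\cite{PS}, \cite[\S3.2]{KT}) gives, for ${\rm Re}\,s\gg0$,
\begin{equation}\label{basic}
\langle E(\phi,s),\varphi\rangle=\int_{K^\#}f_\phi(k)\int_{\A^\times}B(\varphi;\sd(a)k)\mu(a)|a|^{s-1}d^\times a\,dk .
\end{equation}
The local integrals attached to a Bessel functional $\ell$ are
$$
\fz(v)=\int_{\Q_p^\times}\ell(\sd(a)v)\mu_p(a)|a|^{s-1}d^\times a,\qquad Z(f,v)=\int_{K_p^\#}f(k)\,\fz(kv)\,dk .
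$$
They are rational in $p^{-s}$. We need two more known facts, for unramified $\mu_p$.
\begin{itemize}
\item[(R4)] If $v$ is spherical, then $\fz(v)=\ell(v)L(s+\frac12,\pi_p\otimes\mu_p)/L_p(s+1,\Lambda\mu_E)$ (\cite{An}, \cite[Theorem 2-1]{Su}). For $p\mid\cM$ this uses the maximality of $\cO$.
\item[(R5)] The quotient $Z(f_\phi,v)/L(s+\frac12,\pi_p\otimes\mu_p)$ has no pole on ${\rm Re}\,s=0$. See \cite{ST} for non-split $p$. For split $p$ it follows from the theorem of R\"osner and Weissauer stated in \cite[\S4.2]{Lo}.
\end{itemize}
Let $\bar\sN^\#(p^j)$ be the group of lower unipotent matrices in $\sG^\#(\Q_p)$ with entry in $p^j\cO_p$. Let $g_j$ be the section supported on $\sB^\#\bar\sN^\#(p^j)$ and equal to $1$ on $\bar\sN^\#(p^j)$. Integration over the open cell gives
\begin{equation}\label{small}
Z(g_j,v)=\omega_j\,\fz(v),\qquad\omega_j:=p^{-2j}|\cM|_p\,\zeta_{E,p}(2)/\zeta_{E,p}(1),
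\end{equation}
whenever $v$ is fixed by $\bar\sN^\#(p^j)$.

\subsection{The real place}
Let $H$ be the harmonic homogeneous polynomial of degree $2d$ on $\C^2$ which equals $P_d(|u_2|^2-|u_1|^2)$ on the unit sphere, where $P_d$ is the Legendre polynomial. Let $\phi_\infty$ be the constant multiple of $H(u)\exp(-2\pi|u|^2/\sqrt{|\Delta|})$ for which
$$
f_{\phi_\infty}(k)=(2d+1)|\Delta|^{s/2}\,\Gamma_\C(s+d+1)\,H((0,1)k),\qquad k\in{\bf SU}(2).
$$
Here $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. By Hecke's identity, $\widehat\phi_\infty=\pm\phi_\infty$. Recall that $L(s,\pi_\infty)=\Gamma_\C(s+d+\frac12)\Gamma_\C(s+l-\frac32)$.

\begin{lem}\label{euler}
On the forms $\varphi=v_\infty\otimes\bigotimes_p\varphi_p\in\pi$, write $R(\varphi)=\prod_p\ell_p(\varphi_p)$. Then
$$
\langle E(\phi,s),b_\infty\varphi\rangle=\tfrac12|\Delta|^{(1-l)/2}L(s+\tfrac12,\pi_\infty)\prod_pZ(f_{\phi_p},\varphi_p).
$$
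\end{lem}
\begin{proof}
We follow the archimedean computation in \cite[\S4]{KT}. Conjugation by $b_\infty^{-1}$ maps $K^\#_\infty$ onto ${\bf SU}(2)\subset{\bf U}(2)$, and its diagonal torus onto $\SO(2)$. On the lowest $K$-type, $B(\,\cdot\,;b_\infty)$ is $\SO(2)$-invariant. The holomorphic Fourier expansion therefore gives
$$
B(\varphi;\sd(a)kb_\infty)=R(\varphi)\,a^le^{-2\pi\sqrt{|\Delta|}a}H((0,1)k)
$$
for $a>0$, and $0$ for $a<0$. Insert this in \eqref{basic}, and use $\int H((0,1)k)^2dk=1/(2d+1)$.
\end{proof}

\subsection{A local functional equation}
Let $p^c$ be the conductor of $\pi_p$ and $\varepsilon=\varepsilon(\frac12,\pi_p)$. Put
$$
L(z)=L(\tfrac12,\pi_p\otimes\chi_z),\qquad\gamma(z)=\varepsilon z^cL(1/z)/L(z),
$$
so that $\gamma(z)\gamma(1/z)=1$. When $\mu_p|\cdot|^s=\chi_x$ we write $Z_x$ for $Z$. For $p\nmid\Delta$, let $f_j$ be the section attached to the characteristic function of $p^j\cO_p\oplus\cO_p$.

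\begin{lem}\label{FE}
Suppose that $B\neq0$ on $\pi$, that $p\nmid\Delta$, and that $\ell_p\circ\kappa=\ell_p$. There is a constant $C\neq0$ such that $Z_{1/x}(f_0,v)=C\gamma(x)Z_x(f_0,v)$ for all $v\in\pi_p$.
\end{lem}
\begin{proof}
Take $\mu=1$. The period for $\Lambda^{-1}$ is $B(\varphi;\kappa g)$. At each prime $p'\mid pN\Delta$ choose data with $Z\ne0$. Let $r_{p'}$ be the zeta integral of the dual data divided by $\gamma(s+\frac12,\pi_{p'})Z$. By Lemma \ref{euler} and the two global functional equations, $\prod r_{p'}$ is a non-zero constant. Each $r_{p'}$ is rational in $p'^{-s}$, and the functions $p'^{-s}$ are algebraically independent. So each $r_{p'}$ is constant. Now fix the data away from $p$ and vary them at $p$.
\end{proof}

\section{Spectral average of Rankin--Selberg integrals}\label{sec:av}

\subsection{Test data and local factors}
For a prime $p$ put $n=\ord_pN$ and $j=\max(n,2\ord_pM)$. Let $\Sigma$ be the set of primes dividing $M\cM\gcd(N,D)$. Define
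$$
\phi_p(u_1,u_2)=\begin{cases}
\one_{\cO_p}(u_1)\one_{\cO_p}(u_2)&(p\notin\Sigma,\ p\nmid N),\\
\omega_n^{-1}\one_{p^n\cO_p}(u_1)\one_{\cO_p}(u_2)&(p\notin\Sigma,\ p\mid N),\\
\omega_j^{-1}\one_{p^j\cO_p}(u_1)\one_{\cO_p^\times}(u_2)\mu_E(u_2)^{-1}&(p\in\Sigma).
\end{cases}
$$
The corresponding sections are $f_0$, $f_n/\omega_n$ and $g_j/\omega_j$. Let $b\in\sG(\A)$ have components $b_\infty$ and $b_p=\sn(\diag(M^{-1},0))$.

At a prime of square-free level, \cite{KT} uses $f_0$ together with the Atkin--Lehner element. That element lies in $K_p^\#\sd(p)K_0(p)$, so their integral is $(p/x)Z(f_1,v)$. Our data therefore extend theirs, up to elementary factors.

Let $h$ be a spherical Hecke operator at primes not dividing $NM$, with eigenvalue $\widehat h(\pi)$ on $\pi$. Define
\begin{gather*}
\II^{(s)}(\lambda,N,h)=\frac1{[{\bf Sp}_2(\Z):\Gamma_0(N)]}\sum_{\varphi}\langle E(\phi,s),b\,h\varphi\rangle\,\overline{R(\varphi)},\\
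\sw(\pi)=\sum_{\varphi}|R(\varphi)|^2.
\end{gather*}
The sums run over orthonormal bases of $\mathcal S(\lambda,N)$ and of $\mathcal S_\pi$, respectively.

For $p^n\parallel N$ with $n\ge1$, put
$$
\Theta(z)=z^{2n+1}/\gamma(z).
$$
If $\eta(p)=1$, write $\Lambda_p(\tau_1,\tau_2)=\chi_y(\tau_2/\tau_1)$. Define a rational function $\ft_p(x)$ as follows.
\begin{itemize}
\item[(a)] If $\eta(p)=-1$, then $\ft_p(x)=2\,\dfrac{1-x\Theta(x)}{1-x^2}$.
\item[(b)] If $\eta(p)=1$ and $\pi_p$ is generic, then
\begin{gather*}
\ft_p(x)=\frac{yK(y)\,(1+x\Theta(x))-xK(x)\,(1+y\Theta(y))}{(1-xy)(y-x)},\\
K(z):=\frac{1-\Theta(z)/\Theta(y)}{1-z/y}+\frac{\Theta(z)-1/\Theta(y)}{z-1/y}.
\end{gather*}
\item[(c)] If $\eta(p)=1$ and $\pi_p$ is not generic, then $\ft_p(x)=\dfrac{1+x\Theta(x)}{(1-xy)^2}$.
\item[(d)] If $p\mid\Delta$ and $n=1$, then $\pi_p$ is a constituent of an unramified principal series. Let $a_1,\dots,a_4$ be the spinor Satake parameters of that series. Then
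\begin{multline*}
\qquad\ft_p(x)=-p^4\,\frac{\prod_{i\le j}(1-a_ia_j/p)}{\prod_iP_\Lambda(a_i/\sqrt p)}\\
\times\sum_{i=1}^4\frac{P_\Lambda(a_i^{-1}/\sqrt p)\,P_\Lambda(a_i\sqrt p)}{(1-a_ix/\sqrt p)\prod_{j\ne i}(1-a_j/a_i)\prod_j(1-pa_ia_j)} .
\end{multline*}
\item[(e)] If $p\mid\Delta$ and $n\ge2$, then $\ft_p(x)=1$.
\end{itemize}
The singularities of $K$ at $z=y^{\pm1}$ are removable. In (d), the Taylor coefficients in $x$ are Laurent polynomials in the Satake parameters (see \S\ref{sec:d}), and are evaluated as such.

\subsection{Computation of the average}
Let $g(\mu)$ be the mean of $\overline{\tilde\mu(a)}e^{-2\pi ia/M}$ over $a\in(\Z/M\Z)^\times$. A superscript $N$ on an $L$-function removes the factors at $p\mid N$. A hat indicates that the factor at $\infty$ is included.

\begin{thm}\label{T1}
Let $N$, $E$, $\Lambda$ and $\mu$ be arbitrary. If $\sw(\pi)\ne0$, then $\ft_p(0)$ is finite and non-zero for every $p\mid N$. The average $\II^{(s)}(\lambda,N,h)$ equals
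$$
\frac{|\Delta|^{(1-l)/2}g(\mu)}{2\,[{\bf Sp}_2(\Z):\Gamma_0(N)]}\sum_{\substack{\pi\in\Pi(\lambda,N)\\\sw(\pi)\neq0}}\widehat h(\pi)\,\sw(\pi)\,\widehat L^N(s+\tfrac12,\pi\otimes\mu)\prod_{p\mid N}\frac{\ft_p(\tilde\mu(p)p^{-s})}{\ft_p(0)} .
$$
\end{thm}

\begin{thm}\label{T2}
Suppose that $p^2\nmid N$ for every $p\mid\Delta$. The tempered representations contribute to $\II^{(s)}(\lambda,N,h)$ the amount
\begin{multline*}
\frac{c_\lambda|\Delta|^{(l-1)/2}g(\mu)}{N^3}\prod_{p\parallel N}\Bigl(1-\frac1p\Bigr)\sum_\pi\frac{\widehat h(\pi)}{2^{k_\pi}}\,\frac{L^N(\frac12,\pi\times\mathcal{AI}(\Lambda))}{L^N(1,\pi;{\rm Ad})}\\
\times\widehat L^N(s+\tfrac12,\pi\otimes\mu)\prod_{p\mid N}\ft_p(\tilde\mu(p)p^{-s}),
\end{multline*}
where
$$
c_\lambda=\frac{2(4\pi)^{2l-2}\zeta(2)\zeta(4)\,\Gamma(l-1)^2}{\Gamma(2l-2)\Gamma(l_1)\Gamma(l_2-1)} .
$$
The sum is over the tempered $\pi\in\Pi(\lambda,N)$ such that $\pi_p$ has a non-zero Bessel functional for all $p\mid N$, and $\varepsilon(\frac12,\pi_p)=1$ for all $p\mid N$ with $\eta(p)=-1$. Terms whose central value vanishes are omitted.
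\end{thm}

\begin{rem}
Consider case (a) with $n=1$. Then $\ft_p(x)/\ft_p(0)$ is $L(x)$ for types IIIa and VIb. For spherical $\pi_p$ it is $L(x)\bigl(1+x^2-\frac{\sqrt p}{p+1}x\sum a_i\bigr)$. This is the dependence on $s$ found in \cite[\S6]{KT}. Two of our constants differ from those printed there. With the spherical vector of norm one, our local period for old forms has an additional factor $(p+1)^2(p^2+1)$. In the normalization of \cite[Theorem 7.1]{KT}, Proposition \ref{sph} gives $p^{-4}(1+p^{-1})^{-2}$ in place of $p^{-4}$.
\end{rem}

Both theorems rest on the next proposition. Given $\ell$ and $n\ge0$, define $v_n\in\pi_p^{K_0(p^n)}$ by
$$
\ell(v)=(v\mid v_n)\qquad(v\in\pi_p^{K_0(p^n)}).
$$
Let $\Upsilon_n$ be the sum of $\alpha(v,v)$ over an orthonormal basis of $\pi_p^{K_0(p^n)}$. If $\alpha=\ell\otimes\bar\ell$, then $\Upsilon_n=\ell(v_n)=\|v_n\|^2$. Put
$$
A_p=\zeta_p(1)\zeta_p(2)/L_p(1,\eta),\qquad\delta_1=1-p^{-1},\qquad\delta_n=1\quad(n\ge2).
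$$

\begin{prop}\label{local}
Suppose that $B\neq0$ on $\pi\in\Pi(\lambda,N)$, and let $p^n\parallel N$ with $n\ge1$.
\begin{itemize}
\item[(i)] If $v_n\ne0$, then $\ft_p(0)\in\C^\times$. If also $p\nmid M$, then
$$Z_x(f_{\phi_p},v_n)=\ell(v_n)\,\ft_p(x)/\ft_p(0).$$
\item[(ii)] Let $\pi$ be tempered, and exclude case {\rm(e)}. If $\eta(p)=\varepsilon=-1$, then $\Upsilon_n=0$. Otherwise $\Upsilon_n=A_p\delta_n\ft_p(0)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\sw(\pi)=0$, then $\pi$ contributes nothing. Otherwise take a basis of pure tensors in $\mathcal S_\pi$. By Lemma \ref{euler}, the sum over this basis is
$$
\tfrac12|\Delta|^{(1-l)/2}\,\widehat h(\pi)\sw(\pi)L(s+\tfrac12,\pi_\infty)\prod_p\frac{Z(f_{\phi_p},b_pv_n)}{\ell(v_n)} .
$$
For $p\nmid NM$ the quotient is $L(s+\frac12,\pi_p\otimes\mu_p)$, by (R4) and \eqref{small}. For $p\mid N$ with $p\nmid M$, it is given by Proposition \ref{local}(i).

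Let $p\mid M$. The identity
$$
\sn(-X)\left[\begin{smallmatrix}1&0\\Y&1\end{smallmatrix}\right]\sn(X)=\left[\begin{smallmatrix}1-XY&-XYX\\Y&1+YX\end{smallmatrix}\right]
$$
shows that $b_pv_n$ is fixed by $\bar\sN^\#(p^j)$. By \eqref{small}, the numerator is
$$
\int_{\Q_p^\times}\ell(\sd(a)v_n)\,\psi_p(a/M)\mu_p(a)|a|^{s-1}d^\times a .
$$
Here $\ell(\sd(a)v_n)$ depends only on $|a|$, and the Gauss integral over $p^i\Z_p^\times$ vanishes unless $i=0$. So the product of the quotients over $p\mid M$ is $g(\mu)$. This matches the stated formula, because $\tilde\mu(p)=0$ for these primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $B=0$ on $\pi$, then by (R3) $\pi$ appears on neither side. Otherwise insert Propositions \ref{local}(ii), \ref{sph} and \ref{arch} in (R3). Since $[\sG(\Z_p):K_0(p^n)]=p^{3n}\zeta_p(1)/\zeta_p(4)$, we obtain
$$
\frac{\sw(\pi)}{[{\bf Sp}_2(\Z):\Gamma_0(N)]}=\frac{2c_\lambda|\Delta|^{l-1}}{2^{k_\pi}N^3}\,\frac{L^N(\frac12,\pi\times\mathcal{AI}(\Lambda))}{L^N(1,\pi;{\rm Ad})}\prod_{p\mid N}\delta_{\ord_pN}\,\ft_p(0)
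$$
when the sign conditions hold, and $\sw(\pi)=0$ when they do not. Now apply Theorem \ref{T1}.
\end{proof}

\section{Computation of local zeta-integrals}\label{sec:loc}

We prove Proposition \ref{local} in all cases except (d). We write $\pi$ for $\pi_p$ and assume that $\mu_p$ is unramified. In \S\S\ref{sec:tw}--\ref{sec:sign}, $\pi$ may be any irreducible unitary representation of $\sG(\Q_p)/\sZ(\Q_p)$.

\subsection{Twisting operators and case (e)}\label{sec:tw}
Put $\sN_j=\sn(p^j\sV(\Z_p))$, and let $\bar\sN_j$ be its transpose. Put $\sM_0=\sM(\Z_p)$, and let $\sM_j$ be its principal congruence subgroup of level $p^j$. Then $K_0(p^n)=\sN_0\sM_0\bar\sN_n$ for $n\ge1$. Block multiplication shows the following, for $k\ge2$:
\begin{equation}\label{group}
\begin{gathered}
\sN_{-1}\sM_1\bar\sN_k\text{ is a group, and }\sN_0\sM_1\bar\sN_{k+1}\\
\text{is a normal subgroup with abelian quotient.}
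\end{gathered}
\end{equation}
Let $\cQ$ be the lattice of half-integral matrices over $\Z_p$, and normalize $dS$ by $\vol(\cQ)=1$. For a compact open set $\Omega\subset\sV(\Q_p)$, put
$$
P_\Omega v=\int_{\sV(\Q_p)}\Bigl(\int_\Omega\psi(-\tr SX)\,dS\Bigr)\sn(X)v\,dX .
$$
These are orthogonal projections with $P_\Omega P_{\Omega'}=P_{\Omega\cap\Omega'}$ and $mP_\Omega=P_{m\Omega}m$ for $m\in\sM(\Q_p)$. Every Bessel functional $\ell'$, for any character of the torus, satisfies $\ell'\circ P_\Omega=\one_\Omega(T)\ell'$.

The $j$-th integral in the definition of $\beta$ is $p^{3j}(P_{T+p^j\cQ}v\mid v')$. Let $v,v'$ be fixed by an open subgroup $C\subset\sM_0$. For large $j$, the orbit $CT$ is a disjoint union of $C$-translates of $T+p^j\cQ$. Hence
\begin{equation}\label{planch}
(P_{CT}v\mid v')=\vol(CT)\,\beta(v,v').
\end{equation}
In particular, the limit defining $\beta$ is attained at a stage depending only on $C$.

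\begin{lem}\label{twist}
Let $n\ge2$. Let $\Omega\subset\cQ$ be an $\sM_0$-stable union of cosets of $p\cQ$ containing $T$. Then $P_\Omega v_n=v_n$. Consequently $\ell'(\sd(a)v_n)=0$ for $|a|\neq1$ and every Bessel functional $\ell'$.
\end{lem}
\begin{proof}
The operator $P_\Omega$ is an integral over $\sN_{-1}$ and commutes with $\sM_0$. By \eqref{group} it preserves $\pi^{K_0(p^n)}$. For $v$ in this space, $(v\mid P_\Omega v_n)=\ell(P_\Omega v)=\ell(v)$. This proves the first claim. For the second, take $\Omega=\cQ\setminus p\cQ$.
\end{proof}

Thus $\fz(v_n)=\ell(v_n)$. With \eqref{small}, this proves Proposition \ref{local} in case (e). For the rest of \S\ref{sec:loc} we assume $p\nmid\Delta$.

\subsection{Lowering the level}
The orbit map $m\mapsto mT$ is now smooth over $\Z_p$, also for $p=2$. Hence $\sM_jT=T+p^j\cQ$ for $j\ge1$. The orbit $\sM_0T$ consists of the forms whose reduction is non-degenerate of the same type as $T$. Therefore
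$$
\vol(\sM_0T)=\tfrac12(1-p^{-1})(1+\eta(p)p^{-1})=1/(2A_p).
$$
Put $\sM_j'=\sM_j\st(\cO_p^\times)$. The stabilizer of $T+p^j\cQ$ in $\sM_0$ is $\sM'_j\sqcup\sM'_j\kappa$. Let $\cV$ be the space of $\sM_1'$-fixed vectors on which $\sN_{-1}$ acts by $\psi_T$, and let $\cV_k$ be its subspace fixed by $\bar\sN_k$. Put $\cW_n=P_{\sM_0T}\pi^{K_0(p^n)}$. By Lemma \ref{twist}, $v_n\in\cW_n$ for $n\ge2$.

\begin{lem}\label{localize}
{\rm(i)} For each $v\in\pi$ there is $u\in\cV$ such that $\ell'(u)=\ell'(v)$ for all Bessel functionals $\ell'$ with unramified character.

{\rm(ii)} For $n\ge2$, $P_{T+p\cQ}$ maps $\cW_n$ bijectively onto the $\kappa$-fixed part of $\cV_n$.
\end{lem}
\begin{proof}
(i) After averaging over $\st(\cO_p^\times)$, we may assume that $v$ is fixed by some $\sM_j'$. Take $u=\sum_{m\in\sM'_1/\sM_j'}mP_{T+p^j\cQ}v$. Only the trivial coset contributes to $\ell'(u)$.

(ii) The image lies in $\cV_n$ by \eqref{group}. The inverse map sends $u$ to $\frac12\sum_{m\in\sM_0/\sM_1'}mu$.
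\end{proof}

We use the theorem of Moy and Prasad \cite[Theorem 5.2]{MP} for $G=\SO(\VV)(\Q_p)$. The depth of $\pi$ is the least $r$ such that some $G_{\mathbf x,r+}$ fixes a non-zero vector. If $r$ exceeds the depth, then every character of $G_{\mathbf x,r}/G_{\mathbf x,r+}$ occurring in $\pi$ corresponds to a coset in $\mathfrak g^*$ containing a nilpotent element.

For $k\ge1$ and $r=(k-1)/2$, there is a point $\mathbf x$ with
$$
G_{\mathbf x,r+}=\sN_0\sM_{\lfloor r\rfloor+1}\bar\sN_{k+1},\qquad G_{\mathbf x,r}=\sN_{-1}\sM_{\lceil r\rceil}\bar\sN_k\ \text{ if }k\ge2,
$$
modulo the center. Taking $k=n-1$, we see that $\pi^{K_0(p^n)}\neq0$ with $n\ge2$ implies
\begin{equation}\label{depth}
{\rm depth}(\pi)\le n/2-1.
\end{equation}
Until \S\ref{sec:one} we assume $n\ge2$ and \eqref{depth}.

If $p$ splits, then $\sG^\#\subset\GL_2\times\GL_2$. Let $\bar U_i(p^k)$ be the lower unipotent group of level $p^k$ in the $i$-th factor. The element $\kappa$ interchanges these two groups.

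\begin{lem}\label{descent}
Let $k\ge n$ and $u\in\cV_{k+1}$. If $p$ is inert, then $u\in\cV_k$. If $p$ splits, then every character of $\bar\sN_k\cong p^k\sV(\Z_p)$ occurring in $u$ is trivial on $p^k\Z_pX_0$ and on at least one $\bar U_i(p^k)$. In the split case we thus have $u=u_0+u_1+u_2$, where $u_0\in\cV_k$ and, for $i=1,2$, $u_i$ is $u$ minus its average over $\bar U_i(p^k)$.
\end{lem}
\begin{proof}
By \eqref{group}, $u$ is a sum of $\sM_1$-fixed eigenvectors of $\sN_{-1}\sM_1\bar\sN_k$. Take a non-zero one. The group $\sN_{-1}$ acts on it through the linear form $T$ on $\sV(\Z_p)$ modulo $p$. The group $\bar\sN_k$ acts through some linear form $S$.

Identify $\mathfrak g^*$ with the alternating forms on $\VV$. The associated coset consists of the forms
$$
\Xi=\be^*\wedge T'+\Xi_0+p^{-k-1}\bff^*\wedge S',
$$
with $T'\equiv T$ and $S'\equiv S$ modulo $p$, and with $\Xi_0\in p^{-\lceil r\rceil}\mathfrak m^*(\Z_p)$. One of them is nilpotent, since $r>n/2-1$. Over $\Q_p(\sqrt p)$, multiply it by $p^{(k+1)/2}$ and conjugate it by a suitable $\sd(a)$. As $\lceil r\rceil<(k+1)/2$, the result is an integral nilpotent form congruent to $\Xi_1=\be^*\wedge T+\bff^*\wedge S$.

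Let $\mathbf b$ be the bilinear form of $\VV$. The invariant polynomial $\frac12\det(t\mathbf b+\Xi)$ has integer coefficients, because $t\mathbf b+\Xi$ is alternating of odd size modulo $2$. For nilpotent $\Xi$ it equals $\pm t^5$. Now $\sV(\Z_p)=\Z_pX_0\oplus\sV^T(\Z_p)$, and the second summand is unimodular. Write $S=\mathbf b(Y,\cdot)$ on that summand, with $Y\in\sV^T(\Z_p)$. Taking the Schur complement of the block of $\sV$ gives
$$
\tfrac12\det(t\mathbf b+\Xi_1)=\pm t\,\bigl(t^4\pm S(X_0)t^2\pm\Delta\det Y\bigr).
$$
Hence $S(X_0)\equiv\det Y\equiv0\pmod p$. If $p$ is inert, then $\det$ is anisotropic on $\sV^T(\F_p)$, so $S\equiv0$. If $p$ splits, then $\sV^T$ is a hyperbolic plane whose isotropic lines correspond to $\bar U_1$ and $\bar U_2$.
\end{proof}

\subsection{Sign condition}\label{sec:sign}

\begin{lem}\label{sign}
Let $\Lambda_p=\chi\circ{\rm N}_{E/\Q}$ with $\chi^2=1$, and let $\ell\ne0$. Then $\ell\circ\kappa=\varepsilon(\frac12,\pi\otimes\chi)\,\ell$.
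\end{lem}
\begin{proof}
Since $\nu(\kappa)=1$, we may twist and assume $\chi=1$. By uniqueness, $\ell\circ\kappa=\epsilon\ell$ with $\epsilon=\pm1$. Extend $\pi$ to a representation $\pi^\epsilon$ of ${\bf O}(\VV)$ by letting $-1$ act by $\epsilon$. Then $\ell$ is invariant under the stabilizer $C=\sN^\#\rtimes{\bf O}(\sV^T)$ of the pair $(\be,X_0)$. For $\Phi\in\mathcal S(\VV^2)$, consider
$$
\int_{C\backslash{\bf O}(\VV)}\Phi(g^{-1}\be,g^{-1}X_0)\,\ell(gv)\,dg .
$$
On the support, $g^{-1}X_0$ is bounded. By the Iwasawa decomposition of ${\bf O}(\UU)$, $g$ then lies in $C\sd(a)$ times a fixed compact set, for some $a$. The factor $\Phi$ bounds $|a|$ from below, and $\ell(gv)$ bounds it from above. So the integral converges. It is non-zero if $\ell(v)\neq0$ and $\Phi$ is concentrated near $(\be,X_0)$.

Thus the self-dual representation $\pi^\epsilon$ is a quotient of $\mathcal S(\VV^2)$. In other words, it has a non-zero theta lift to the metaplectic group of rank two. By Gan and Savin \cite[Theorem 1.4]{GS}, for the split space $\VV$ this happens exactly when $\epsilon=\varepsilon(\frac12,\pi)$.
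\end{proof}

\begin{prop}\label{inert}
Let $p$ be inert and $\ell\neq0$. Assume $n\ge2$ and \eqref{depth}. Then $v_n\neq0$ if and only if $\varepsilon=1$. In that case $\Upsilon_n=2A_p$.
\end{prop}
\begin{proof}
Here $\Lambda_p=1$. By Lemmas \ref{localize}(i) and \ref{descent}, $\ell$ is non-zero on $\cV=\cV_n$. By Lemmas \ref{localize}(ii) and \ref{sign}, it is non-zero on $\cW_n$ exactly when $\varepsilon=1$. On $\cW_n$ we have $\alpha=\beta=2A_p(\,\cdot\mid\cdot\,)$ by \eqref{planch}. Since $\alpha$ is a multiple of $\ell\otimes\bar\ell$, we get $\Upsilon_n=\alpha(v_n,v_n)/\|v_n\|^2=2A_p$.
\end{proof}

\subsection{A sum over the Weyl group}\label{sec:cass}
Let $\cI(x,y)$ be the principal series of $\sG^\#(\Q_p)$ containing the sections $f_\phi$, with $y=1$ if $p$ is inert. Let $Z'$ be any invariant pairing on $\cI(x,y)\times\pi$. By Frobenius reciprocity, $Z'(f,v)=\int_{K^\#_p}f(k)\fz'(kv)dk$, where $\fz'$ is a linear form with the same $\sB^\#$-equivariance as $\fz$.

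The kernel of $\pi_{\sN^\#}\to\pi_\sN$ is $C_c^\infty(\Q_p^\times,\pi_{\sN,\psi_T})$, as in the theory of the Kirillov model. So there is a unique Bessel functional $\ell'$ such that
$$
\fz'(v)=\int\ell'(\sd(a)v)\chi_x(a)|a|^{-1}d^\times a\qquad\text{for }v\in\ker(\pi\to\pi_\sN).
$$
We call $\ell'$ the \emph{symbol} of $Z'$. If $\ell'=0$, then $\fz'$ factors through $\pi_\sN$, which has finite length. Hence, for $x$ outside a finite set depending only on $\pi$, the symbol determines $Z'$. This is the uniqueness argument of \cite{PS}. Note that $P_\Omega\pi\subset\ker(\pi\to\pi_\sN)$ if $0\notin\Omega$.

The space $\cI(x,y)$ is the restriction of a product of unramified principal series of ${\bf PGL}_2$, one for each place $i$ of $E$ above $p$. Their Satake parameters have squares $\xi_i^{\pm1}$, where
$$
\xi_1=x^2\quad(p\text{ inert}),\qquad\xi_1=xy,\ \ \xi_2=x/y\quad(p\text{ split}).
$$
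For a set $J$ of these places, invert the Satake parameters at $i\in J$. In the inert case this sends $x$ to $1/x$. In the split case, $J=\{1\},\{2\},\{1,2\}$ send $(x,y)$ to $(1/y,1/x)$, $(y,x)$, $(1/x,1/y)$. For generic $x$ these representations are irreducible. Let $R_J$ be the isomorphism from the new representation to $\cI(x,y)$ which sends $f_0$ to $f_0$. Let $\ell^J$ be the symbol of $Z(R_J\,\cdot\,,\cdot)$.

Consider a single place, with residue field of order $q$. There $f_j$ is $(\xi/q)^{j/2}$ times the right translate of $f_0$ by $\diag(p^{-j},1)$. Hence $Rf_j=\xi^{-j}f_j$. Since $g_n=f_n-q^{-1}\xi f_{n-1}$, we get $Rg_n=\xi^{-n}(f_n-q^{-1}f_{n-1})$. Solving these two equations gives
\begin{equation}\label{rankone}
q^{j-n}f_j=\frac{g_n}{1-\xi}+\frac{\xi^j\,Rg_n}{1-\xi^{-1}},\qquad j\in\{n-1,n\}.
\end{equation}
Take the product over the places, and apply \eqref{small} and Lemma \ref{twist} to each pairing. For $j\in\{n-1,n\}$ we obtain
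\begin{equation}\label{weyl}
Z(f_j,v_n)=\omega_j\sum_J\ell^J(v_n)\prod_{i\notin J}\frac1{1-\xi_i}\prod_{i\in J}\frac{\xi_i^j}{1-\xi_i^{-1}} .
\end{equation}
Write $\Theta_j$, $K_j$, $\ft^{(j)}$ for the functions of \S\ref{sec:av} with $j$ in place of $n$.

\begin{prop}\label{high}
Let $\pi$ be a local component as in Proposition \ref{local}. Assume $n\ge2$ and \eqref{depth}. There is a constant $A$ such that
$$
Z(f_j,v_n)=A\,\omega_j\ft^{(j)}(x)\quad(j=n-1,n),\qquad\ell(v_n)=A\,\ft^{(n)}(0).
$$
If $\eta(p)=\varepsilon=-1$, then $v_n=0$ and $A=0$. In the remaining tempered cases we can normalize $\ell$ by $\alpha=\ell\otimes\bar\ell$, and then $A=A_p$.
\end{prop}

This gives Proposition \ref{local} for $n\ge2$. Its proof occupies the next two subsections.

\subsection{Cases (a) and (c)}
We may assume $v_n\neq0$. By (R2), $y=\pm1$. Since $\kappa v_n=v_n$, we have $\ell\circ\kappa=\ell$. In case (c), the symbols $\ell^{\{1\}}$ and $\ell^{\{2\}}$ are Bessel functionals with parameter $x^{\mp1}$, so they vanish for generic $x$ by (R2). When $J$ is the full set, Lemma \ref{FE} gives $\ell^J=\ell/(C\gamma(x))$. Thus \eqref{weyl} becomes
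\begin{equation}\label{two}
Z(f_j,v_n)=\omega_j\ell(v_n)\,\frac{1+\eta(p)C^{-1}x\Theta_j(x)}{P_\Lambda(x)} .
\end{equation}

We claim that $C=1$. In case (a), (R1) shows that $L(z)$ is regular at some $x_0\in\{\pm1\}$. Lemma \ref{sign} with $\chi=\chi_{x_0}$ gives $\gamma(x_0)=1$. In case (c) take $x_0=y$. There $L(z)$ has a simple pole and $P_\Lambda$ has a double zero, and Lemma \ref{sign} gives $\gamma(x_0)=-1$. In both cases (R5) forces the numerator of \eqref{two} to vanish at $x_0$. So $C=1$.

It remains to show that $x\Theta_n(x)$ vanishes at $x=0$. Put $K^{(j)}=\sd(p^{-j})\sG(\Z_p)\sd(p^j)$, and let $e^\#_j$ be the average over $K^{(j)}\cap\sG^\#$. Since $f_j$ is $(x/p)^j$ times the translate of $f_0$ by $\sd(p^{-j})$, we have for every $v$
\begin{equation}\label{trace}
Z(f_j,v)=p^{-2j}P_\Lambda(x/p)^{-1}\,\fz(e_j^\#v).
\end{equation}
The group $\sN_0\sM_{n-1}\bar\sN_{2n-2}$ is normal in $K^{(n-1)}$ and fixes $v_n$. So $e^\#_{n-1}v_n$ is fixed by $\sN_0$, and $Z(f_{n-1},v_n)$ is regular at $x=0$. By \eqref{two}, so is $x\Theta_{n-1}(x)=x^{-1}\Theta_n(x)$. Together with Proposition \ref{inert}, this proves Proposition \ref{high} in cases (a) and (c).

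\subsection{Case (b)}\label{sec:split}
Now $\pi$ is generic and tempered. Let $\su(r)$ and $\bar\su(r)$ be the upper and lower unipotent elements of the second factor of $\sG^\#$. Take the Whittaker model $v\mapsto W_v$ whose simple root groups are $\bar\su(\Q_p)$ and $\sn(\Q_pX_0)$, with characters $\psi$ and $\psi_T$. Novodvorsky's integral
$$
\ell_z(v)=\int_{\Q_p^\times}\int_{\Q_p}W_v\bigl(\st(a,1)\su(r)\bigr)\chi_z(a)|a|^{-1}dr\,d^\times a
$$
is a Bessel functional with parameter $z$. It satisfies
\begin{equation}\label{nov}
\{\ell_z(v):v\in\pi\}=L(z)\,\C[z,z^{-1}],\qquad\ell_z(\kappa v)=\ell_{1/z}(v)/\gamma(z).
\end{equation}
See \cite{TB}, \cite[\S2.6]{RS} and \cite[\S4.3]{Lo}, and see \cite{Ka,GT} for the identification of the gamma factor. We take $\ell=\ell_y$.

\smallskip\noindent\emph{Step 1: the integral on $\cV$.}
Let $u\in\cV$. Consider the root group of $\sM$ lying in the Whittaker unipotent subgroup. Moving its element with parameter $r'\in p\Z_p$ past $\su(r)$ multiplies the integrand by $\psi(\pm rr')$. Since $\sM_1$ fixes $u$, only $r\in p^{-1}\Z_p$ contribute, and for these $\su(r)u=u$. Hence
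$$
\ell_z(u)=p\int W_u(\st(a,1))\chi_z(a)|a|^{-1}d^\times a .
$$
Translation by $\bar\su(r)$ multiplies $W_u(\st(a,1))$ by $\psi(ar)$. This has two consequences. If $u$ is fixed by $\bar U_2(p^k)$, then $\ell_z(u)\in z^{-k}\C[[z]]$. In Lemma \ref{descent}, $\ell_z(u_2)$ is the term of degree $-k-1$ of $\ell_z(u)$.

\smallskip\noindent\emph{Step 2: the image of $\cV_k$.}
Let $\cL_k$ be the span of the $z^iL(z)$ with $-k\le i\le k-c$. By \eqref{nov}, $\ell_z(v)\in\cL_k$ if and only if both $\ell_z(v)$ and $\ell_z(\kappa v)$ lie in $z^{-k}\C[[z]]$. So $\cV_k$ maps into $\cL_k$.

For $k\ge n$ this map is onto. Indeed, by Lemma \ref{localize}(i) each element of $\cL_k$ is $\ell_z(u)$, with $u\in\cV_{k'+1}$ for some $k'\ge k$. By Step 1, $\ell_z(u_2)=0$ and $\ell_z(\kappa u_1)=0$. We may therefore replace $u$ by $u_0\in\cV_{k'}$, and repeat.

\smallskip\noindent\emph{Step 3: $\Theta_n$ is regular at $0$.}
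Let $k\ge n$ and $2k+2\ge c$. Choose $u\in\cV_{k+1}$ with $\ell_z(u)=z^{-k-1}L(z)$, and put $w_k=u_2$. Then
\begin{equation}\label{wk}
\ell_z(w_k)=z^{-k-1},\qquad\ell_z(\kappa w_k)=z^{k+1}/\gamma(z).
\end{equation}
By Lemma \ref{descent}, $\kappa w_k$ is fixed by $\bar U_2(p^k)$. So Step 1 gives $c\le\ord_{z=0}\gamma\le2k+1$.

It suffices to show that the least admissible $k$ is $n$. If it is larger, then $c=\ord_{z=0}\gamma=2k+1$. By \eqref{wk} and Step 1, $\kappa w_k$ is then not fixed by $\bar U_2(p^{k-1})$. Put $r=(2k-3)/4$. There is a point $\mathbf x$ for which $G_{\mathbf x,r}/G_{\mathbf x,r+}$ is the product of the images of
$$
\sn(p^{-1}\Z_pX_0),\qquad\bar U_1(p^k),\qquad\bar U_2(p^{k-1}).
$$
As $k\ge3$, the group $G_{\mathbf x,r+}$ is contained in the group generated by $\sN_0$, $\sN_{-1}\cap\sN^\#$, $\sM_1$, $\bar U_1(p^{k+1})$, $\bar U_2(p^k)$ and the $X_0$-part of $\bar\sN_k$. So it fixes $\kappa w_k$. Hence $\kappa w_k$ has an eigencomponent on which all three displayed groups act non-trivially. After rescaling as in Lemma \ref{descent}, its coset has $\det Y\not\equiv0$ and so contains no nilpotent element. This contradicts \eqref{depth}, because $r>n/2-1$.

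\smallskip\noindent\emph{Step 4: the inner product.}
For $|z|=1$, let $\alpha_z$ be the form $\alpha$ with parameter $z$. By uniqueness, $\alpha_z=C(z)\,\ell_z\otimes\bar\ell_z$ with $C$ continuous. On $\st(\cO_p^\times)$-fixed vectors, Fourier inversion shows that $\beta$ is the mean of $\alpha_z$ over the circle.

The vectors $w_k$ are non-zero. They are mutually orthogonal, because $w_k$ has average zero over $\bar U_2(p^k)$, which fixes $w_{k'}$ for $k'<k$. On $\cV$ we have $\beta=p^3(\,\cdot\mid\cdot\,)$ by \eqref{planch}. By \eqref{wk}, the mean of $C$ is therefore positive, and its other Fourier coefficients vanish. After scaling $W$ we have $\alpha_z=\ell_z\otimes\bar\ell_z$ for all $|z|=1$.

\smallskip\noindent\emph{Step 5: the vector $v_n$.}
By Step 3 and temperedness, $\Theta_n$ is a finite Blaschke product of degree $2n+1-c$ with denominator $L(z)^{-1}$. So $z^n\cL_n$ is the subspace $H^2\ominus\Theta_nH^2$ of the Hardy space. Its reproducing kernel at $y$ is $(1-\Theta_n(z)/\Theta_n(y))/(1-z/y)$.

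Put $F_v(z)=z^n\ell_z(v)$. By \eqref{nov}, $\kappa$ acts through the unitary involution $F\mapsto z^{-1}\Theta_n(z)F(1/z)$. The fixed space of this involution has reproducing kernel $K_n/2$ at $y$. By Step 2 and Lemma \ref{localize}(ii), $v\mapsto F_v$ maps $\cW_n$ onto the fixed space. By \eqref{planch} and Step 4, $\|F_v\|^2=2A_p\|v\|^2$. Since $v_n$ represents $v\mapsto y^{-n}F_v(y)$, we conclude that
\begin{equation}\label{kernel}
z^n\ell_z(v_n)=A_p\,y^nK_n(z).
\end{equation}
In particular $\ell(v_n)=A_pK_n(y)=A_p\ft^{(n)}(0)$.

\smallskip\noindent\emph{Step 6: the symbols.}
Some non-zero polynomial in $\sd(p)$ kills $\pi_\sN$. So the zeta integrals $Z_{x,y}$ formed with $\ell_y$ are rational in $(x,y)$, and we may take $(x,y)$ generic.

The section $g_{k+1}\otimes f_k$ is fixed by $\bar U_2(p^k)$, so it pairs to zero with $w_k$. By \eqref{rankone} and \eqref{small}, this says that $\ell_y(w_k)=\xi_2^{k+1}\ell^{\{2\}}(w_k)$. In the same way, $\ell_y(\kappa w_k)=\xi_1^{k+1}\ell^{\{1\}}(\kappa w_k)$. Uniqueness of Bessel functionals and \eqref{wk} give the first two of the formulas
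$$
\ell^{\{2\}}=\ell_x,\qquad\ell^{\{1\}}=\frac{\ell_{1/x}}{\gamma(x)\gamma(y)},\qquad\ell^{\{1,2\}}=\frac{\ell_{1/y}}{\gamma(x)\gamma(y)} .
$$
The first says that $Z_{x,y}\circ R_{\{2\}}=Z_{y,x}$. The third then follows from the second, applied at $(y,x)$.

Insert these in \eqref{weyl}, using $\ell_{1/z}(v_n)=\gamma(z)\ell_z(v_n)$. With $F(z)=(z/y)^j\ell_z(v_n)$, we find
\begin{equation}\label{four}
Z(f_j,v_n)=\omega_j\,\frac{yF(y)(1+x\Theta_j(x))-xF(x)(1+y\Theta_j(y))}{(1-xy)(y-x)} .
\end{equation}
For $j=n$, \eqref{kernel} gives $F=A_pK_n$. For $j=n-1$ it gives $F(z)=A_p\,yK_n(z)/z$. The relation $\Theta_n(z)=z^2\Theta_j(z)$ yields
$$
yK_n(z)-zK_j(z)=\bigl(y+\Theta_j(y)^{-1}\bigr)\bigl(1+z\Theta_j(z)\bigr).
$$
The numerator of \eqref{four} is unchanged when a multiple of $1+z\Theta_j(z)$ is added to $zF(z)$. So we may replace $F$ by $A_pK_j$. This completes the proof of Proposition \ref{high}.

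\subsection{The case $n=1$}\label{sec:one}
If $\pi^{K_0(p)}\ne0$, then Proposition \ref{high} applies with $n=2$ and $j=1$. The next lemma then gives Proposition \ref{local} for $n=1$ and $p\nmid\Delta$.

\begin{lem}
If $\pi^{K_0(p)}\ne0$, then
$$
Z(f_1,v_1)=(1-p^{-1})Z(f_1,v_2),\qquad Z(f_1,v_1)\big|_{x=0}=\omega_1\ell(v_1).
$$
\end{lem}
\begin{proof}
Let $\rho$ be the space of vectors fixed by $\sN_0\sM_1\bar\sN_2$. The group $K^{(1)}$ acts on $\rho$ through $\mathcal G=\SO(\VV)(\F_p)$. Since $\pi$ embeds in an unramified principal series, every constituent of $\rho$ has a Borel-fixed vector. The images of $K_0(p)$ and $K_0(p^2)$ in $\mathcal G$ are the stabilizer of $\langle\bff\rangle$ and its Levi subgroup. Let $e_1,e_2$ be the averages over them. The images of $K^{(1)}\cap\sG^\#$ and $\kappa$ generate the stabilizer $\mathcal H\cong{\bf O}(\UU)$ of the hyperplane $\UU$.

Call the isotropic subspaces of dimension one and two \emph{points} and \emph{lines}. Let $\mathcal P$ be the space of functions on points, and let $\one_\UU\in\mathcal P$ be the indicator of the points in $\UU$. Only the open orbit of $\sN$ on points supports $\psi_T$. So the $\psi_T$-component of $\Phi\in\mathcal P$ is determined by
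$$
\mathcal F(\Phi)=\sum_{X\in\sV(\F_p)}\Phi(\sn(X)\bff)\,\psi(p^{-1}\tr TX).
$$
Write $\eta=\eta(p)$. Clearly $\mathcal F(\one_\UU)=p^2$. The Levi orbit of $\UU$ has $p(p+\eta)/2$ elements, and $\mathcal F$ kills the indicators of all the others. Hence $\mathcal F(e_2\one_\UU)=2p/(p+\eta)$.

The function $e_1\one_\UU$ equals $1$ at $\langle\bff\rangle$, equals $(1+\eta)/(p+1)$ at the other points orthogonal to $\bff$, and equals $1/p$ elsewhere. The sum of $\psi(p^{-1}\tr TX)$ over the $X$ of rank one is $\eta p-1$. Therefore
\begin{equation}\label{finite}
\begin{aligned}
\mathcal F(e_1\one_\UU)&=1-\frac1p+\Bigl(\frac{1+\eta}{p+1}-\frac1p\Bigr)(\eta p-1)\\
&=\frac{2(p-\eta)}{p+1}=\Bigl(1-\frac1p\Bigr)\mathcal F(e_2\one_\UU).
\end{aligned}
\end{equation}

Next consider the map $\C[\mathcal G/\mathcal H]\to\mathcal P$ given by $\UU'\mapsto\one_{\UU'}$. Its kernel is orthogonal to the functions $\iota_P(\UU')=\one_{\UU'}(P)$, where $P$ is a point. Take the Borel subgroup fixing a flag $P_0\subset L_0$. By Witt's theorem in $\UU$, its orbits on $\mathcal G/\mathcal H$ are distinguished by the conditions $P_0\subset\UU'$ and $L_0\subset\UU'$. The indicators of these conditions are $\iota_{P_0}$ and $p^{-1}(\sum_{P\subset L_0}\iota_P-1)$, and $\sum_P\iota_P$ is a non-zero constant. So the kernel has no Borel-fixed vector, and it maps to zero in $\rho$ under any $\mathcal G$-map.

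It follows that each $\mathcal H$-fixed $w\in\rho$ is the image of $\one_\UU$ under a $\mathcal G$-map. By \eqref{finite}, $\ell(e_1w)=(1-p^{-1})\ell(e_2w)$. Now $Z(f_1,\cdot)$ is invariant under $K^{(1)}\cap\sG^\#$, and $v_1,v_2$ are fixed by $\kappa$. So there is such a $w$ with $Z(f_1,v_i)=(v_i\mid w)=\overline{\ell(e_iw)}$ for $i=1,2$. This proves the first formula.

By \eqref{trace}, the value at $x=0$ is $p^{-2}\ell(e_1^\#v_1)$. There is a $\mathcal G$-map $\mathcal P\to\rho$ sending the indicator of $\langle\bff\rangle$ to $v_1$. The hyperplane $\UU$ has $\omega_1^{-1}$ points, so this map sends $\omega_1\one_\UU$ to $e_1^\#v_1$. Comparing the values of $\mathcal F$ gives $\ell(e^\#_1v_1)=p^2\omega_1\ell(v_1)$.
\end{proof}

\section{Computation of Gross--Prasad periods}\label{sec:GP}

\subsection{Spherical vectors}

\begin{prop}\label{sph}
Let $p$ be any prime, and let $v^\circ$ be a spherical unit vector in a tempered $\pi$. Then
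$$
\alpha(v^\circ,v^\circ)=\frac{\zeta_p(2)\zeta_p(4)\,L(\frac12,\pi\times\mathcal{AI}(\Lambda_p))}{L(1,\pi;{\rm Ad})\,L_p(1,\eta)} .
$$
\end{prop}
\begin{proof}
As in \cite{HY}, we reduce to ${\bf PGL}_2$. Realize $\pi$ as induced from $\chi_a\otimes\tau$ on $\sM$, where $\tau$ has Satake parameters $b^{\pm1}$. Let $\xi^\circ\in\tau$ be a spherical unit vector. The toric integral of matrix coefficients of $\tau$ has the form $\ell_\tau\otimes\bar\ell_\tau$, and
\begin{equation}\label{gl2}
|\ell_\tau(\xi^\circ)|^2=\frac{\zeta_p(2)L(\frac12,\tau\times\mathcal{AI}(\Lambda_p))}{L(1,\tau;{\rm Ad})L_p(1,\eta)} .
\end{equation}
For $p\nmid\Delta$ this is Waldspurger's unramified formula. The other cases are also known (see \cite[\S3]{CST}); we check them for our measure. Let $\Phi_i$ be the value of the spherical function at distance $i$ in the tree, so that
$$
\Phi_1=\frac{\sqrt p\,(b+b^{-1})}{p+1},\qquad\Phi_2=\frac{(b+b^{-1})^2}{p+1}-\frac1p .
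$$
If $p\mid D$ and $p\nmid\cM$, the integral is $1+\Lambda_p(\varpi_E)\Phi_1$. If $p\mid\cM$, let $\cO'$ be the order of conductor $\cM/p$. Outside $\Q_p^\times\cO_p'^\times$ the spherical function is constant on cosets of $\cO_p'^\times$, on which $\Lambda_p$ is non-trivial. So the integral is $1-\Phi_2$. Both values agree with \eqref{gl2}.

Let $w\in\SO(\VV)(\Z_p)$ interchange $\be,\bff$ and act by $-1$ on $\sV$. Put
$$
\ell(f)=\ell_\tau\Bigl(\int f(w\sn(X))\psi(-\tr TX)\,dX\Bigr).
$$
This is a stable integral, and it is a Laurent polynomial in $a$. We have $\int\|f(w\sn(X))\|^2dX=\zeta_p(1)\zeta_p(4)^{-1}\|f\|^2$. So the Plancherel formula on $\sV(\Q_p)$ gives $\alpha=\zeta_p(4)\zeta_p(1)^{-1}\ell\otimes\bar\ell$.

Let $|a|$ be small, and put $c_j=p^{3j/2}\ell(\sd(p^j)v^\circ)$. A change of variables shows that $a^jc_j$ is the same integral with $p^jT$ in place of $T$. By the Gindikin--Karpelevich formula,
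$$
\lim_{j\to\infty}a^jc_j=\ell_\tau(\xi^\circ)\prod_{u}\frac{1-u/p}{1-u},\qquad u\in\{a^2,ab,a/b\}.
$$
By (R4), the same limit is $\ell(v^\circ)P_\Lambda(a/\sqrt p)\prod_u(1-u)^{-1}$. Hence
$$
\ell(v^\circ)=\ell_\tau(\xi^\circ)\,P_\Lambda(a/\sqrt p)^{-1}\prod_u(1-u/p).
$$
This identity continues to $|a|=1$. Take absolute squares and use \eqref{gl2}.
\end{proof}

\subsection{Case (d)}\label{sec:d}
First let $\pi$ be a unitary unramified principal series with distinct $a_i$, and normalize $\alpha=\ell\otimes\bar\ell$. Let $e_j$ be the projection onto $\pi^{K_0(p^j)}$. On $\pi^{K_0(p)}$ put $U=p^{3/2}e_1\sd(p)e_1$. Its eigenvalues are the $a_i$ (see \cite[\S6]{KT}), and $\ell(U^jv)=p^{3j/2}\ell(\sd(p^j)v)$ for $j\ge0$.

The element $w^{-1}\sd(p)$ normalizes $K_0(p)$, so $UU^*=p^3(e_1we_1)^2$. The operator $p^3e_1we_1$ is the non-orthogonality operator on the isotropic points of $\VV(\F_p)$. It has eigenvalue $p^3$ on constants and eigenvalues $\pm p$ on their complement. Hence $UU^*=p^{-1}(1+(p^4-1)e_0)$. Iterating this relation gives
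$$
1=(p^4-1)\sum_{j\ge1}p^{-j}\,U^{-j}e_0\,(U^*)^{-j}.
$$
Write
$$
F(t)=\frac{P_\Lambda(t/\sqrt p)}{\prod_i(1-a_it)}=\sum_i\frac{r_i}{1-a_it}.
$$
By (R4), $\ell(U^jv^\circ)=\ell(v^\circ)\sum_ir_ia_i^j$ for $j\ge0$, hence for all $j\in\Z$. These sums are real, and $\sum_{j\ge1}t^{-j}\sum_ir_ia_i^{-j}=-F(t)$ for $|t|>1$. Therefore
$$
\ell(U^mv_1)=-(p^4-1)\,|\ell(v^\circ)|^2\sum_ir_i\,a_i^m\,F(pa_i).
$$
By Proposition \ref{sph}, this means that
\begin{equation}\label{cased}
\sum_{m\ge0}(px)^m\sum_v\alpha(\sd(p^m)v,v)=\zeta_p(2)\,\ft_p(x),
\end{equation}
where $v$ runs over an orthonormal basis of $\pi^{K_0(p)}$.

We now extend \eqref{cased}. Cut the torus integral in $\alpha$ along the cosets of the maximal compact subgroup of $E_p^\times/\Q_p^\times$. Since the integral defining $\beta$ stabilizes, each piece of the $m$-th coefficient is the trace of a fixed test function. It is thus additive in the representation, and on principal series it is a Laurent polynomial in the $a_i$.

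If $E_p$ is a field, there is only one piece. If $p$ splits, then $p\mid\cM$, and the right side of \eqref{cased} is unchanged by unramified twists of $\Lambda_p$. So the pieces from the non-trivial cosets vanish on unitary principal series, hence on all principal series. This proves \eqref{cased} for all unramified principal series. It also proves the assertion about $\ft_p$ made in \S\ref{sec:av}.

By \cite[Table 2]{PiS}, exactly one constituent of such a series has a Bessel functional for a character agreeing with $\Lambda_p$ on the maximal compact subgroup. The other constituents contribute zero. So \eqref{cased} holds for the representation $\pi_p$ of Proposition \ref{local}.

For that representation $\alpha=C\,\ell\otimes\bar\ell$ with $C\ne0$. If $E_p$ is a field, this follows from \eqref{planch}, which gives $\beta(v,v)>0$ whenever $\ell(v)\ne0$. If $p$ splits, then $\pi_p$ is generic, and it follows from (R1) and (R3). Thus $C\fz(v_1)=\zeta_p(2)\ft_p(x)$, and $\Upsilon_1=C\ell(v_1)=\zeta_p(2)\ft_p(0)$. Since $A_p\delta_1=\zeta_p(2)$, formula \eqref{small} completes the proof of Proposition \ref{local}.

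\subsection{The real place}

\begin{prop}\label{arch}
Put $Y=4\pi\sqrt{|\Delta|}$. Then
$$
\alpha(b_\infty v_\infty,b_\infty v_\infty)=32\pi^2\,Y^{2l-3}e^{-Y}\frac{\Gamma(l-1)^2}{\Gamma(2l-2)\Gamma(l_1)\Gamma(l_2-1)} .
$$
\end{prop}
\begin{proof}
The torus fixes the vector, and conjugation by $b_\infty$ preserves $dX$. The reproducing kernel of the holomorphic discrete series gives
$$
\alpha(b_\infty v_\infty,b_\infty v_\infty)=\int_{\sV(\R)}(\varrho(1-iX/2)^{-1}v_\infty\mid v_\infty)\,e^{-iY\tr X/4}\,dX .
$$
This converges absolutely because $l_2\ge3$. Let $X$ have eigenvalues $t\pm2\sqrt u$ with $u\geq0$, and put $z=1-it/2$. The measure becomes $8\pi\,dt\,du$, and the matrix coefficient is $(z^2+u)^{-l}P_d\bigl(\frac{z^2-u}{z^2+u}\bigr)$. Its integral over $u$ is
$$
z^{2-2l}\int_0^1r^{l-2}P_d(2r-1)\,dr=z^{2-2l}\,\frac{\Gamma(l-1)^2}{\Gamma(l_1)\Gamma(l_2-1)} ,
$$
first for $z>0$ and then for ${\rm Re}\,z>0$ by continuation. Finally,
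\[
\int_\R(1-it/2)^{2-2l}e^{-iYt/2}dt=\frac{4\pi\,Y^{2l-3}e^{-Y}}{\Gamma(2l-2)}.\qedhere
\]
\end{proof}

\subsection{The condition in Theorem \ref{T2}}

\begin{prop}\label{sharp}
Let $p\ge7$ divide $D$. There are tempered representations $\pi,\pi'$ with the same spinor $L$- and $\varepsilon$-factors, both having $K_0(p^2)$-fixed vectors and Bessel functionals, such that $\Upsilon_2=0$ for $\pi$ and $\Upsilon_2>0$ for $\pi'$.
\end{prop}
\begin{proof}
Let $\chi_1$ be a tamely ramified unitary character of order $p-1$ on $\Z_p^\times$, and put $\chi_2=\chi_1^3$. Let $\pi$ be the principal series of $\SO(\VV)$ induced from $\chi_1\otimes\chi_2$. Let $\chi$ be a ramified quadratic character, and put $\pi'=\pi_0\otimes(\chi\circ\nu)$ with $\pi_0$ tempered and spherical. Both representations have $L(z)=1$ and $\gamma(z)=z^4$. Being irreducible principal series, both have Bessel functionals for all data \cite[\S6]{RS2}. Proposition \ref{inert}, applied with an auxiliary inert torus, shows that $\pi^{K_0(p^2)}\ne0$.

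Suppose that $\ell(v)\neq0$ for some $v\in\pi^{K_0(p^2)}$. Then $P_{T+p\cQ}v$ is a non-zero vector in the principal series of $\SO(\VV)(\F_p)$ induced from $\chi_1\otimes\chi_2$. Since $T$ has rank one modulo $p$, it determines a parabolic subgroup with Levi subgroup $\GL_2$. The unipotent radical and the center of the Levi subgroup fix this vector. But on the vectors fixed by the radical, that center acts by the characters $\chi_1^{\pm1}\chi_2^{\pm1}$, which are non-trivial. Hence $\Upsilon_2=0$ for $\pi$.

For a rank one form $S=a\,\varsigma^2$ over $\F_p$, with $\varsigma$ linear, put $\chi(S)=\chi(a)$. In the space of $\pi_0$ put $v=\sum_S\chi(S)P_{S+p\cQ}v^\circ$, summed over the rank one forms. We have $\chi(mS)=\chi(\nu(m))\chi(S)$ for $m\in\sM_0$. With \eqref{group}, this shows that $v$ is $K_0(p^2)$-fixed in $\pi'$. The form $\alpha$ of $\pi'$ is that of $\pi_0$ for the character $\Lambda_p\cdot(\chi\circ{\rm N}_{E/\Q})$. As $p\mid D$, this character has the same conductor as $\Lambda_p$. So $\alpha(v,v)=\alpha(v^\circ,v^\circ)>0$ by Proposition \ref{sph}.
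\end{proof}

\end{document}
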